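\documentclass[notitlepage,onecolumn,10pt,nofootinbib]{revtex4-1}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{All quantum $D=3$ Euclidean and Poincar\'e symmetries as contraction limits,\\ and the sign of the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which Lie bialgebra structures of the $D=3$ inhomogeneous Euclidean and Poincar\'e algebras are \.In\"on\"u-Wigner (IW) contraction limits of those of $\oo(4)$, $\oo(3,1)$ and $\oo(2,2)$. Every classical $r$-matrix is such a limit, including all the terms that earlier contraction schemes did not reach. However, generic members of two Poincar\'e classes arise for only one sign of the cosmological constant $\Lambda$. In each case the limit is either attained along a family analytic in $\Lambda$, or its optimal rate of convergence is exactly $|\Lambda|^{1/2}$ or $|\Lambda|^{1/3}$. In the Chern-Simons formulation of 3D gravity, Fock-Rosly $r$-matrices can be contracted at fixed couplings, and all eight Poincar\'e Drinfeld doubles are limits of (anti-)de Sitter Drinfeld doubles. Finally, we show that in every dimension $D\geq4$ there are triangular Poincar\'e and Euclidean $r$-matrices that are not contraction limits for either sign of $\Lambda$.
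\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Quantum groups are natural candidates for the symmetries of spacetime at the Planck scale, and contractions of quantum (anti-)de Sitter algebras have been a source of such symmetries since the discovery of the $\kappa$-Poincar\'e algebra \cite{LRNT}. To first order, a deformation of a Lie algebra $\g$ is a Lie bialgebra structure \cite{Drinfeld}. For the rotation algebras and inhomogeneous rotation algebras considered here, it is always given by a classical $r$-matrix \cite{Zakrzewski,Stachura}. This is an element $r\in\g\wedge\g$ whose Schouten bracket $[[r,r]]$ is $\g$-invariant, and the cobracket is $\delta(X)=\ad_X r$. The general theory of Lie bialgebra contractions was developed in \cite{BGHOS}; see \cite{BFG} for a recent multiparameter version.

In $D=3$ the $r$-matrices are classified on both sides of the contraction. The inhomogeneous case is due to Stachura \cite{Stachura}, and the case of the real forms of $\oo(4;\mathbb C)$ to Borowiec, Lukierski and Tolstoy \cite{BLT}. Kowalski-Glikman, Lukierski and Trze\'sniewski \cite{KLT} contracted the second list along coordinate axes, rescaling its parameters by powers of the radius ${\cal R}=|\Lambda|^{-1/2}$. They reached each Stachura class, but parts of the Poincar\'e classes $r_1$, $r_2$ and $r_6$ were missing (the classes are recalled in Sec.~\ref{sec:5}). Trze\'sniewski \cite{Trz} later noted that parts of $r_4$ and $r_5$ were missing as well. Moreover, four of the eight Poincar\'e Drinfeld doubles \cite{BGH} were reported in \cite{KLT} as unobtainable, while contractions of the (anti-)de Sitter doubles of \cite{BHM} gave only two of the eight \cite{BGH,GBH}. These computations do not decide whether the gaps are real, because the position of an $r$-matrix relative to the contraction may itself depend on ${\cal R}$.

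We settle this question by allowing an arbitrary dependence on ${\cal R}$. There are three main results.
\begin{itemize}
\item For every $D=3$ Euclidean or Poincar\'e $r$-matrix and for each sign of $\Lambda$, we either construct a family that contracts to it or prove that none exists (Theorem~1). At least one sign always works. A generic $r$-matrix of class $r_5$ requires $\Lambda<0$, and a generic one of class $r_6$ requires a sign that is determined by its parameters. Some $r$-matrices of classes $r_2$ and $r_4$ can be approached at the rate ${\cal R}^{-2/3}$ and no faster, so that no family analytic in ${\cal R}^{-1}$ reaches them.
\item These contractions respect the structures used in 3D gravity (Theorem~2). The Chern-Simons pairing can be kept fixed, and every Poincar\'e Drinfeld double is a limit of (anti-)de Sitter Drinfeld doubles. Six of them are limits for both signs of $\Lambda$, one for $\Lambda>0$ only and one for $\Lambda<0$ only.
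\item The surjectivity of the contraction fails in every dimension $D\geq4$ and every signature (Theorem~3).
\end{itemize}

In Sec.~\ref{sec:2} we write the Yang-Baxter equation in a form that is regular at $\Lambda=0$, following Osei and Schroers \cite{OS}, and derive the dichotomy behind the sign obstruction. Sec.~\ref{sec:3} puts Stachura's classification in a covariant form. The contractions and obstructions are found in Sec.~\ref{sec:4} and translated into the standard notation in Sec.~\ref{sec:5}. Sec.~\ref{sec:6} concerns 3D gravity and quantization, Sec.~\ref{sec:7} higher dimensions, and Sec.~\ref{sec:8} contains the conclusions.

\section{The Yang-Baxter equation for arbitrary cosmological constant}\label{sec:2}

\subsection{Algebras and contraction limits}

Let $V=\mathbb R^3$ carry the metric $\ip{\cdot}{\cdot}$ of signature $(+,+,+)$ or $(+,-,-)$. We define the cross product by $\ip{u\times w}{z}=\det(u,w,z)$, so that in both cases $u\times(w\times z)=\ip uz w-\ip uw z$. The Lie algebra $\g_\lambda$ has generators $J_u,P_u$, linear in $u\in V$, with
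\begin{align}\label{alg}
[J_u,J_w]=J_{u\times w}\,,\qquad [J_u,P_w]=P_{u\times w}\,,\qquad [P_u,P_w]=\lambda J_{u\times w}\,.
\end{align}
In the Lorentzian case $\lambda=-\Lambda$, and $\g_\lambda$ is $\oo(2,2)$ for $\lambda>0$ and $\oo(3,1)$ for $\lambda<0$. In the Euclidean case $\lambda=\Lambda$, and $\g_\lambda$ is $\oo(4)$ for $\lambda>0$ and $\oo(3,1)$ for $\lambda<0$. The IW rescaling is already included in $P_u$, so all these algebras live on one vector space $\g$, and $\g_0$ is the inhomogeneous algebra.\footnote{The Lorentzian conventions of \cite{KLT} differ by a reversal of all generators, which does not change any bivector. We take $r$-matrices to be real; the anti-Hermitian ones are obtained by multiplication by $i$.}

Let $Y_\lambda\subset\g\wedge\g$ be the set of classical $r$-matrices of $\g_\lambda$. We call $r\in Y_0$ a \emph{contraction limit} for a given sign of $\lambda$ if there are $\lambda_k\to0$ of that sign and $r_k\in Y_{\lambda_k}$ with $r_k\to r$. A family $r(\lambda)\in Y_\lambda$ converging to $r$ is called a \emph{lift} of $r$. The best possible rate of convergence is measured by $\dist(r,Y_\lambda)$, in any fixed norm.

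This definition allows all ${\cal R}$-dependent parameters and automorphisms. Nothing is gained by asking only the cobrackets to converge. Indeed, the only rotation-invariant bivector, $J^i\wedge P_i$, is not translation-invariant. Hence the linear map $r\mapsto\delta$ is injective at $\lambda=0$ and has a left inverse that is continuous for small $\lambda$.

We will often simplify $r$ by a translation $\exp(\ad P_x)$. This automorphism of $\g_\lambda$ is analytic in $\lambda$, so it maps lifts to lifts and does not affect any of our statements about signs and rates.

\subsection{Matrix form of the equation}

We use the operators $(u\otimes w)z=u\ip wz$ and $\hat u z=z\times u$, and we write $t$ for the operator $t\cdot{\rm id}$. Transposition refers to the metric. The cofactor of an operator $X$ is defined by $(\cof X)(u\times w)=Xu\times Xw$, and $e_2(X)=\tr\cof X$. The following identities are standard:
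\begin{align}\label{ids}
\widehat{u\times w}&=u\otimes w-w\otimes u\,, & \hat u\hat w&=w\otimes u-\ip uw\,, & \cof\hat u&=u\otimes u\,,\nonumber\\
(\cof X)^T&=X^2-(\tr X)X+e_2(X)\,, & Xu\times w+u\times Xw&=(\tr X-X^T)(u\times w)\,.
\end{align}

The form $(J_u,P_w)=\ip uw$, $(J_u,J_w)=(P_u,P_w)=0$ is invariant and non-degenerate for all $\lambda$. It identifies $r$ with the skew operator $R=r^{(1)}(r^{(2)},\cdot)$, which we write as
\begin{align}\label{R}
RJ_z=J_{Bz}+P_{\hat az}\,,\qquad RP_z=J_{\hat cz}-P_{B^Tz}\,.
\end{align}
Thus $r=(c,B,a)$, where a term $J_u\wedge J_w$ contributes $u\times w$ to $c$, a term $J_u\wedge P_w$ contributes $u\otimes w$ to $B$, and a term $P_u\wedge P_w$ contributes $u\times w$ to $a$. We also set
\begin{align}
B=S+\hat v\,,\quad S=S^T\,,\qquad \tau=\tr B\,,\qquad d=c-\lambda a\,.
\end{align}

Let $\vartheta J_u=P_u$ and $\vartheta P_u=\lambda J_u$, so that $\vartheta^2=\lambda$. A rotation-invariant three-form on $\g$ equals $\omega_j\det$ on triples containing $j$ generators $P$. It is translation-invariant if and only if $\omega_2=\lambda\omega_0$ and $\omega_3=\lambda\omega_1$. The invariant three-forms are therefore $(\zeta[X,Y],Z)$ with $\zeta=\mu+\nu\vartheta$, $\mu,\nu\in\mathbb R$. Consequently $r\in Y_\lambda$ if and only if, for some such $\zeta$,
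\begin{align}\label{YB}
[RX,RY]-R\big([RX,Y]+[X,RY]\big)=-\zeta[X,Y]\,.
\end{align}
Paired with $Z$, both sides are totally antisymmetric in $X,Y,Z$. It is thus enough to impose (\ref{YB}) on the pairs $(P_u,P_w)$ and $(J_u,J_w)$. Their $J$- and $P$-components, evaluated with (\ref{ids}) and the polarization of the formula for $\cof X$, are
\begin{align}
\ip cc+\lambda e_2(B)&=-\lambda\mu\,,\label{E1}\\
2S\hat c+\hat d\,(B-\tau)+2\ip cv&=-\lambda\nu\,,\label{E2}\\
2S(B^T-\tau)-a\otimes d&=-\mu-e_2(B)-\ip ac\,,\label{E3}\\
2\ip av&=-\nu\,.\label{E4}
\end{align}
Up to notation and transposition, this is the system obtained in \cite{OS}.

\subsection{Chiral decomposition}

For $\lambda=s^2\neq0$, with $s$ real or imaginary, the generators $J^\pm_u=\frac12(J_u\pm P_u/s)$ span two commuting copies of $\oo(3;\mathbb C)$, on which $\vartheta=\pm s$. From (\ref{R}),
\begin{align}\label{chiral}
RJ^+_u=J^+_{\hat pu}+J^-_{Mu}\,,\quad RJ^-_u=J^-_{\hat qu}+J^+_{M^Tu}\,,\qquad
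p,q=v\pm\frac{c+\lambda a}{2s}\,,\quad M=S+\frac{\hat d}{2s}\,.
\end{align}
It is again enough to impose (\ref{YB}) on pairs of equal chirality. This gives
\begin{align}\label{CH}
\cof M=M\hat p=-\hat qM\,,\qquad \ip pp=-\mu-s\nu\,,\quad \ip qq=-\mu+s\nu\,.
\end{align}
The last two equations only determine $\zeta$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $r\in Y_\lambda$, $\lambda\neq0$. If $M$ has rank at least two, then $R^2$ is a multiple of the identity. Otherwise}
\begin{align}\label{key}
4\lambda\cof S=-d\otimes d\,.
\end{align}

\noindent\emph{Proof.} If the rank is at most one, then $\cof M=0$. The symmetric part of $\cof M$ is $\cof S+d\otimes d/4\lambda$, which gives (\ref{key}).

In general, $\cof M=M\hat p$ means $Mu\times Mw=\ip upMw-\ip wpMu$. We evaluate $Mz\times(Mu\times Mw)$ once by the triple product formula and once by using this relation twice:
\begin{align*}
\ip{Mz}{Mw}Mu-\ip{Mz}{Mu}Mw=\ip zp\big(\ip upMw-\ip wpMu\big)\,.
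\end{align*}
If the rank is at least two, $Mu$ and $Mw$ are independent for generic $u,w$, so $M^TM=-p\otimes p$. In the same way $MM^T=-q\otimes q$, and taking traces gives $\ip pp=\ip qq$. The diagonal blocks of $R^2$ are now $\hat p^2+M^TM=-\ip pp$ and $\hat q^2+MM^T=-\ip qq$. The off-diagonal blocks vanish because $M\hat p+\hat qM=0$. $\square$
\medskip

In the notation of \cite{BLT,KLT}, the first alternative corresponds to generic members of the families $r_I$ and $r_{IV}$, and the second to $r_{II}$, $r_{III}$ and $r_V$. What matters for us is that $d$ is real, so (\ref{key}) ties the sign of $\lambda$ to that of $\cof S$.

Solutions of the second kind can be written polynomially in $\lambda$. For $u,x\in V$ and $\alpha,\beta,\sigma\in\mathbb R$, let
\begin{align}\label{F}
c=\lambda(\beta u+\alpha x+\sigma u\times x)\,,\qquad
B=\alpha\hat u+\lambda\beta\hat x+\sigma(u\otimes u-\lambda\,x\otimes x)\,,\qquad
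a=\beta u+\alpha x-\sigma u\times x\,.
\end{align}
With $u_\pm=u\pm sx$, formulae (\ref{chiral}) give
\begin{align}\label{Fch}
p=(\alpha+s\beta)u_+\,,\qquad q=(\alpha-s\beta)u_-\,,\qquad M=\sigma\,u_-\otimes u_+\,.
\end{align}
Hence $\cof M=M\hat p=\hat qM=0$. So (\ref{F}) belongs to $Y_\lambda$ for every real $\lambda$, with
\begin{align}\label{Fz}
\zeta=-(\alpha+\beta\vartheta)^2\ip{u+\vartheta x}{u+\vartheta x}\,.
\end{align}
The subfamilies $\sigma=0$ and $x=0$ appear in \cite{OS}.

\section{$D=3$ inhomogeneous $r$-matrices in covariant form}\label{sec:3}

We now set $\lambda=0$. The following lemma is a reformulation of Stachura's classification \cite{Stachura}. We include the short proof because the contractions depend on the precise form of the translation part. From $[P_x,J_u]=P_{x\times u}$, a translation preserves $c$ and acts by
\begin{align}\label{trans}
B\mapsto B+x\otimes c-\ip xc\,,\qquad\text{and for } c=0:\quad a\mapsto a+(B-\tau)x\,.
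\end{align}

\noindent\textbf{Lemma 2.} \emph{The set $Y_0$ consists of the following four types.}
\begin{itemize}
\item[$\mathsf Q$:] \emph{translates of $(c,t,0)$, where $c\neq0$ is null and $t\in\mathbb R$;}
\item[$\mathsf T$:] \emph{translates of $(0,t,0)$, where $t\neq0$;}
\item[$\mathsf K$:] \emph{$(0,B,a)$ with any $a$, where $B=0$, or $B=\alpha\hat u+\sigma u\otimes u$ with $u\neq0$ and $\Delta:=\alpha^2+\sigma^2\ip uu\neq0$;}
\item[$\mathsf N$:] \emph{$(0,B,a)$ with any $a$, where $B=y\otimes n-\frac12\ip yn$, the vector $n\neq0$ is null and $y\neq0$.}
\end{itemize}
\emph{In the Euclidean case only $\mathsf T$ and $\mathsf K$ occur.}

\medskip\noindent\emph{Proof.} All of these satisfy (\ref{E1})--(\ref{E4}) by substitution. Conversely, let $r\in Y_0$.

Suppose first that $c\neq0$. It is null by (\ref{E1}), and the trace of (\ref{E2}) gives $\ip cv=0$. A translation shifts $v$ by $\frac12x\times c$, which runs over $c^\perp$, so we may assume $v=0$. The symmetric part of (\ref{E2}) then says that $S$ commutes with the regular nilpotent operator $\hat c$. Since $\hat c^2=c\otimes c$, we get $S=t+\sigma c\otimes c$. A translation along $c$ removes $\sigma$. Now (\ref{E3}) says that $a\otimes c$ is a scalar, so $a=0$.

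Suppose next that $c=0$. Then (\ref{E3}) reads $S(B^T-\tau)=k$ for a scalar $k$. If $k\neq0$, then $B^T=\tau+kS^{-1}$ is symmetric and $S^2-\tau S=k$. If $S$ were not a scalar, this quadratic would be its minimal polynomial. The trace of $S$ would then be $\tau$ plus one of the roots, which is impossible because the roots are non-zero. So $B=t\neq0$, and (\ref{trans}) removes $a$.

If $k=0$, then $B-\tau$ vanishes on the image of $S$, and we distinguish cases by the rank of $S$. Rank three is impossible, since $B=\tau$ implies $\tau=3\tau=0$. For rank two, let $n$ span the kernel of $S$. Then $B-\tau=y\otimes n$ with $y\neq0$, and the trace gives $\tau=-\frac12\ip yn$. It follows that $0=Sn=\frac12\ip nn y$, so $r$ is of type $\mathsf N$. For rank one, $S=\sigma u\otimes u$ and $0=(B-\tau)u=u\times v$. Thus for rank at most one we have $B=\alpha\hat u+\sigma u\otimes u$.

This is type $\mathsf K$ unless $B\neq0$ and $\Delta=0$. In that case either $\alpha=0$ and $u$ is null, or $u$ can be rescaled so that $\ip uu=-1$ and $\sigma=\alpha$. These are the forms $\mathsf N_3$ and $\mathsf N_1$ with $\gamma=0$ described below. $\square$
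\medskip

For type $\mathsf N$ we use a frame $n,m,e$, with $m$ null, $\ip nm=1$ and $e=m\times n$. Then
\begin{align}\label{frame}
\ip ee=-1\,,\quad e\times n=n\,,\quad e\times m=-m\,,\quad \hat e=m\otimes n-n\otimes m\,,\quad 1=m\otimes n+n\otimes m-e\otimes e\,.
\end{align}
If $\ip yn\neq0$, we choose $m$ in the span of $y$ and $n$. If $\ip yn=0$, then $y$ is either spacelike or parallel to $n$; in the first case we rescale $y$ and $n$ inversely so that $y\times n=n$. This gives three normal forms:
\begin{align}\label{NF}
\mathsf N_1:&\quad y=2\alpha m+\gamma n\,,\ \ \alpha\neq0\,, & B&=\alpha(\hat e+e\otimes e)+\gamma\,n\otimes n\,, & \ip yy&=4\alpha\gamma\,;\nonumber\\
\mathsf N_2:&\quad y=e\,, & B&=e\otimes n\,, & \ip yy&=-1\,;\nonumber\\
\mathsf N_3:&\quad y=\sigma n\,, & B&=\sigma\,n\otimes n\,, & \ip yy&=0\,.
\end{align}
In each of them
\begin{align}\label{cofS}
\cof S=\tfrac14\ip yy\,n\otimes n\,.
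\end{align}
By (\ref{trans}), translations change $a$ by arbitrary multiples of $y$.

\section{Deformed $\oo(4-k,k)$ algebras and their inhomogeneous contractions}\label{sec:4}

\subsection{Contractions to the types $\mathsf Q$, $\mathsf T$ and $\mathsf K$}\label{sec:4a}

Equations (\ref{E1})--(\ref{E4}) show that
\begin{align}\label{QT}
(c,t,0)\in Y_\lambda\quad\Longleftrightarrow\quad \ip cc=-4\lambda t^2\,,\qquad\text{and then}\quad \zeta=t^2=R^2\,.
\end{align}
For $t\neq0$ these are the $r$-matrices of the Drinfeld doubles of $\oo(3)$ and $\oo(2,1)$, cf.\ \cite{BHM}.

For type $\mathsf Q$, choose a null vector $c'$ with $\ip c{c'}=1$. Then $(c-2\lambda t^2c',\,t,\,0)$ is a lift for both signs of $\lambda$.

For type $\mathsf T$, a lift is $(2t|\lambda|^{1/2}w,\,t,\,0)$ with $\ip ww=-\operatorname{sgn}\lambda$. Such a $w$ exists except in the Euclidean case with $\lambda>0$. This cannot be improved. By (\ref{E3}), the quantity $\mu+e_2(B)$ is close to $4t^2$ for every solution close to $(0,t,0)$, and then (\ref{E1}) gives
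\begin{align}
\ip cc=-\lambda\big(4t^2+o(1)\big)\,.
\end{align}
So the distance is at least of order $|\lambda|^{1/2}$, and the Euclidean case with $\lambda>0$ is excluded.

For type $\mathsf K$ we use the family (\ref{F}). If $B=0$, we take $u=a$, $\beta=1$, $\alpha=\sigma=0$ and $x=0$. Otherwise we need $\beta$ and $x$ such that
\begin{align}\label{L}
L(\beta,x):=\beta u+\alpha x-\sigma u\times x=a\,.
\end{align}
The operator $x\mapsto\alpha x-\sigma u\times x$ on $V/\mathbb Ru$ has determinant $\Delta$. Hence (\ref{L}) is solvable whenever $\Delta\neq0$, and (\ref{F}) is then a lift that is linear in $\lambda$.

\subsection{Contractions to the type $\mathsf N$}\label{sec:4b}

\emph{(i) $a$ is a multiple of $y$.} A translation gives $a=0$. Since $S(B^T-\tau)=0$, the bivector $(0,B,0)$ solves (\ref{E1})--(\ref{E4}) for all $\lambda$ and is its own lift.

\emph{(ii) $y$ is null and $\ip ay=0$.} Here $B=\alpha\hat u+\sigma u\otimes u$ with $\sigma\neq0$ and $\Delta=0$. Explicitly, $u=e$ and $\sigma=\alpha$ for $\mathsf N_1$, while $u=n$ and $\alpha=0$ for $\mathsf N_3$. By (\ref{frame}), the image of $L$ is $y^\perp$ in both cases. So (\ref{F}) again gives a lift that is linear in $\lambda$.

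\emph{(iii) $y$ is null and $\ip ay\neq0$.} Replace $u$ by $u+\epsilon w$, where $\ip uw\neq0$. Then $\Delta$ has a simple zero at $\epsilon=0$. If we restrict $x$ to a fixed complement of $u$, Cramer's rule solves (\ref{L}) by functions $\beta(\epsilon)$ and $x(\epsilon)$ with at most a simple pole. Now put $\lambda=\epsilon^3$ in (\ref{F}). The part $a$ is exactly the required one, $c=O(\epsilon^2)$, and $B$ differs from the required one by $O(\epsilon)$. This lift is analytic in $\lambda^{1/3}$ and covers both signs.

\emph{(iv) $\mathsf N_1$ with $\lambda\alpha\gamma<0$.} After a translation, $a=a_1n+a_3e$. Taking $u=e$, $x=kn$ and $\beta=a_3$ in (\ref{F}) and (\ref{Fz}), we obtain
\begin{align}\label{G}
c&=\lambda\big(a_3e+(\alpha+\sigma)k\,n\big)\,, & B&=\alpha\hat e+\sigma e\otimes e-\sigma\lambda k^2\,n\otimes n+\lambda ka_3\,\hat n\,,\nonumber\\
a&=a_3e+(\alpha-\sigma)k\,n\,, & \zeta&=(\alpha+a_3\vartheta)^2\,.
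\end{align}
The choice
\begin{align}\label{Gk}
k=\big(-\gamma/\alpha\lambda\big)^{1/2}\,,\qquad \sigma=\alpha-a_1/k
\end{align}
gives a real lift, analytic in $|\lambda|^{1/2}$.

\emph{(v) $\mathsf N_2$ with $\lambda=s^2>0$.} After a translation, $a=a_1n+a_2m$. The real chiral data
\begin{align}
p=(1+2sa_1)(n+sa_2m)\,,\qquad q=0\,,\qquad M=e\otimes(n+sa_2m)
\end{align}
solve (\ref{CH}). By (\ref{chiral}), they correspond to $v=p/2$, $c+\lambda a=sp$ and $d=s(n-sa_2m)$. Hence
\begin{align}
c=O(s)\,,\qquad B=e\otimes n+O(s)\,,\qquad a=a_1n+a_2(1+sa_1)m\,,
\end{align}
which is a lift polynomial in $s$.

Cases (iv) and (v) together cover all non-null $y$ with $\lambda\ip yy<0$.

\subsection{Obstructions for the type $\mathsf N$}\label{sec:4c}

Let $r$ be of type $\mathsf N$, with $a$ not a multiple of $y$. By (\ref{R}), the block of $R^2$ that maps $J$ to $P$ is
\begin{align}\label{R2}
\hat aB-B^T\hat a=(y\times a)\otimes n+n\otimes(y\times a)\neq0\,.
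\end{align}
The correspondence between $r$ and $R$ does not involve $\lambda$. So $r$ has a neighbourhood, independent of $\lambda$, in which the square of the operator is never a scalar. Let $r'=(c',B',a')\in Y_\lambda$ lie in this neighbourhood, with $0<|\lambda|\leq1$. By Lemma~1, $M'$ has rank at most one and (\ref{key}) holds for $r'$. We put $\epsilon=\|r'-r\|$.

\emph{Non-null $y$.} Evaluating (\ref{key}) on $m$ and using (\ref{cofS}), we find
\begin{align}\label{sign}
\ip{d'}m^2=-\lambda\big(\ip yy+O(\epsilon)\big)\,.
\end{align}
For small $\epsilon$ this forces $\lambda\ip yy<0$. Thus $r$ is not a contraction limit for the other sign. For the allowed sign, (\ref{sign}) and $c'=d'+\lambda a'$ show that $\|c'\|$, and hence $\epsilon$, is at least of order $|\lambda|^{1/2}$.

\emph{Null $y$ with $\ip ay\neq0$.} Write $S=\sigma u\otimes u$ and $v=\alpha u$ as in case (ii). Since $\cof S=0$, we have $\cof S'=O(\epsilon)$, and (\ref{key}) gives $d'/s=O(\epsilon^{1/2})$. Fix $\ell\in V$ with $\ip\ell u=1$ and define
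\begin{align}
\sigma'=\ip\ell{S'\ell}=\sigma+O(\epsilon)\,,\qquad u'=S'\ell/\sigma'=u+O(\epsilon)\,,\qquad \xi=-\hat d'\ell/(2s\sigma')=O(\epsilon^{1/2})\,.
\end{align}
Then $\ip\ell{u'}=1$ and $\ip\ell\xi=0$. As $M'$ has rank one,
\begin{align*}
M'=\frac{M'\ell\otimes M'^T\ell}{\sigma'}=\sigma'(u'-\xi)\otimes(u'+\xi)\,,\qquad\text{so}\quad \frac{d'}{2s}=\sigma'u'\times\xi\,.
\end{align*}
The equations $M'\hat p'=\hat q'M'=0$ imply $p'=(\alpha'+\beta')(u'+\xi)$ and $q'=(\alpha'-\beta')(u'-\xi)$ for some scalars $\alpha',\beta'$. Since $v'=(p'+q')/2$, we have $\alpha'=\ip\ell{v'}=\alpha+O(\epsilon)$. Therefore $\Delta'=\alpha'^2+\sigma'^2\ip{u'}{u'}=O(\epsilon)$. Finally, (\ref{chiral}) gives
\begin{align}
s\,a'=\frac{p'-q'}2-\frac{d'}{2s}=\beta'u'+\alpha'\xi-\sigma'u'\times\xi\,.
\end{align}
We apply the linear map $\Phi'(z)=u'\times(\alpha'z+\sigma'u'\times z)$, which annihilates $u'$, and obtain
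\begin{align}\label{third}
s\,\Phi'(a')=\Delta'\,u'\times\xi=O(\epsilon^{3/2})\,.
\end{align}
For both normal forms with null $y$, the unprimed map is $\Phi(z)=\ip zy n$ by (\ref{frame}). Hence $\Phi'(a')=\ip ayn+O(\epsilon)$ stays away from zero. It follows from (\ref{third}) that $\epsilon$ is at least of order $|s|^{2/3}=|\lambda|^{1/3}$.

\subsection{Summary of the contraction results}

Subsecs.~\ref{sec:4a}--\ref{sec:4c} cover all cases of Lemma~2 and prove the following statement.

\medskip\noindent\textbf{Theorem 1.} \emph{Every classical $r$-matrix of the $D=3$ Poincar\'e or inhomogeneous Euclidean algebra is a contraction limit. The signs of $\lambda$ for which this holds are exactly those in Table~\ref{tab:1}. The entry ``analytic'' means that $r$ has a lift analytic in $\lambda$ at $\lambda=0$. An entry $|\lambda|^{h}$ means that, for small $\lambda$ of an allowed sign,}
\begin{align*}
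C^{-1}|\lambda|^{h}\leq\dist(r,Y_\lambda)\leq C|\lambda|^{h}
\end{align*}
\emph{with a constant $C>0$ depending on $r$. In that case $r$ has a lift analytic in $|\lambda|^h$.}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline signature & type & condition & obtained from & rate\\
\hline Euclidean & $\mathsf K$ & & $\oo(4)$ and $\oo(3,1)$ & analytic\\
 & $\mathsf T$ & & $\oo(3,1)$ only & $|\lambda|^{1/2}$\\
\hline Lorentzian & $\mathsf Q$, $\mathsf K$ & & $\oo(2,2)$ and $\oo(3,1)$ & analytic\\
 & $\mathsf T$ & & $\oo(2,2)$ and $\oo(3,1)$ & $|\lambda|^{1/2}$\\
 & $\mathsf N$ & $a\in\mathbb Ry$ & $\oo(2,2)$ and $\oo(3,1)$ & analytic\\
 & $\mathsf N$ & $y$ null, $\ip ay=0$ & $\oo(2,2)$ and $\oo(3,1)$ & analytic\\
 & $\mathsf N$ & $y$ null, $\ip ay\neq0$ & $\oo(2,2)$ and $\oo(3,1)$ & $|\lambda|^{1/3}$\\
 & $\mathsf N$ & $y$ timelike, $a\notin\mathbb Ry$ & $\oo(3,1)$ only & $|\lambda|^{1/2}$\\
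 & $\mathsf N$ & $y$ spacelike, $a\notin\mathbb Ry$ & $\oo(2,2)$ only & $|\lambda|^{1/2}$\\
\hline
\end{tabular}
\caption{All $D=3$ inhomogeneous contraction limits.}\label{tab:1}
\end{table}

\section{Comparison with the Stachura classes and earlier contractions}\label{sec:5}

The Euclidean classes $r_1$ and $r_3$ of \cite{KLT} are of type $\mathsf K$, and $r_2$ is of type $\mathsf T$. All three were obtained there. Theorem~1 adds that no contraction of $\oo(4)$ gives $r_2$.

In the Lorentzian case, take an oriented orthonormal basis $e_0,e_1,e_2$ and the frame $n=e_0+e_1$, $m=(e_0-e_1)/2$, $e=-e_2$. We write $J_\mu=J_{e_\mu}$, $P_\mu=P_{e_\mu}$, and let $\Theta=\theta^{\mu\nu}P_\mu\wedge P_\nu$ with $\theta^{\mu\nu}$ antisymmetric. This term contributes
\begin{align}
a=2\big(\theta^{12}e_0+\theta^{02}e_1-\theta^{01}e_2\big)\,.
\end{align}
With the numbering of \cite{KLT}, inessential normalizations dropped and $\Theta$ left arbitrary, the Poincar\'e classes are
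\begin{align}
r_1&=J_n\wedge J_2+\beta\,r_7\,, &
r_2&=\varrho\,J_2\wedge P_2+\beta(J_0\wedge P_1-J_1\wedge P_0)+\Theta\,,\nonumber\\
r_3&=-\varrho\,J_0\wedge P_0+\beta(J_1\wedge P_2-J_2\wedge P_1)+\Theta\,, &
r_4&=\varrho\,J_n\wedge P_n-\beta(J_n\wedge P_2-J_2\wedge P_n)+\Theta\,,\nonumber\\
r_5&=J_2\wedge P_n+\Theta\,, &
r_6&=J_n\wedge P_n-\varrho(J_0\wedge P_1-J_1\wedge P_0+J_2\wedge P_2)+\Theta\,,\nonumber\\
r_7&=J_0\wedge P_0-J_1\wedge P_1-J_2\wedge P_2\,, & r_8&=\Theta\,.
\end{align}
In $r_2,r_3,r_4$ the parameters $\varrho,\beta\geq0$ are not both zero, and in $r_6$ we have $\varrho\neq0$. Theorem~1 then gives the following.
\begin{itemize}
\item $r_1$ is of type $\mathsf Q$. It has analytic lifts for both signs of $\Lambda$, including the previously missing case $\beta\neq0$.
\item $r_3$, $r_8$, $r_2$ with $\varrho\neq\beta$ and $r_4$ with $\beta\neq0$ are of type $\mathsf K$. They have analytic lifts for both signs and every $\Theta$.
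\item $r_7$ is of type $\mathsf T$ and is reached for both signs, at the rate ${\cal R}^{-1}$.
\item $r_2$ with $\varrho=\beta$ has $y=2\beta m$, and $r_4$ with $\beta=0$ has $y=\varrho n$. Both are reached for both signs. The lifts are analytic unless $\theta^{02}+\theta^{12}\neq0$ for $r_2$, or $\theta^{02}\neq\theta^{12}$ for $r_4$. In these two cases the optimal rate is ${\cal R}^{-2/3}$. The first of them is the missing term $\theta'(P_0+P_1)\wedge P_2$ of \cite{KLT}, which therefore cannot come from a family analytic in ${\cal R}^{-1}$.
\item $r_5$ has $y=e_2$. It is always a limit of anti-de Sitter $r$-matrices. It is a limit of de Sitter $r$-matrices if and only if $\theta^{02}=\theta^{12}=0$.
\item $r_6$ has $y=(1-\varrho)e_0+(1+\varrho)e_1$, so $\ip yy=-4\varrho$. It is always a limit for $\varrho\Lambda<0$. It is a limit for $\varrho\Lambda>0$ if and only if $\theta^{01}=0$ and $(1+\varrho)\theta^{12}=(1-\varrho)\theta^{02}$.
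\end{itemize}
The simplest deformation that selects a sign is the Jordanian $r$-matrix $(J_2+\theta P_2)\wedge(P_0+P_1)$ with $\theta\neq0$. It has an anti-de Sitter counterpart but no de Sitter one.

\section{Contraction limits and 3D (quantum) gravity}\label{sec:6}

\subsection{Fock-Rosly-compatible $r$-matrices}

Gravity in three dimensions is a Chern-Simons theory of the algebra $\g_\lambda$ \cite{AT,Witten}. The action depends on a non-degenerate invariant symmetric form. These forms are $(\kappa^{-1}X,Y)$ with invertible $\kappa=\kappa_0+\kappa_1\vartheta$, and $\kappa_1=0$ corresponds to the Einstein-Hilbert action. The inverse of such a form is the split Casimir
\begin{align}
K_\kappa=\kappa_0\big(J^i\otimes P_i+P^i\otimes J_i\big)+\kappa_1\big(P^i\otimes P_i+\lambda J^i\otimes J_i\big)\,.
\end{align}
The Fock-Rosly (FR) construction \cite{FR} requires $r+K_\kappa$ to solve the classical Yang-Baxter equation. In our notation this means $\zeta=\kappa^2$ \cite{OS}.

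Let $r\in Y_0$ be FR-compatible with $\kappa$, so that $\mu=\kappa_0^2>0$. We show that, for each sign allowed by Theorem~1, $r$ has a lift that is FR-compatible with the same two numbers $\kappa_0,\kappa_1$.

For types $\mathsf Q$ and $\mathsf T$ this follows from (\ref{QT}).

For type $\mathsf K$, let $\zeta_\lambda$ be given by (\ref{Fz}) along the lift. Since $\kappa_0\neq0$, it has a square root $\zeta_\lambda^{1/2}$ in $\mathbb R[\vartheta]/(\vartheta^2-\lambda)$ that is analytic in $\lambda$ and equals $\kappa$ at $\lambda=0$. Multiplying $\alpha+\beta\vartheta$ by $\kappa\zeta_\lambda^{-1/2}=1+O(\lambda)$ in (\ref{F}) gives the required lift.

For type $\mathsf N$, (\ref{E3}) gives $\mu=-e_2(B)=\tau^2$, so only $\mathsf N_1$ occurs. With $a=a_1n+a_3e$, (\ref{E4}) gives $\nu=2\alpha a_3$, and hence
\begin{align}\label{kap}
\kappa=\pm(\alpha+a_3\vartheta)\,.
\end{align}
If $a=0$, the constant lift has $\zeta=\alpha^2=\kappa^2$. Otherwise we use (\ref{G}), for which $\zeta=\kappa^2$ identically. We take the values (\ref{Gk}) if $\gamma\neq0$, and $k=\lambda^{-1/3}$, $\sigma=\alpha-a_1/k$ if $\gamma=0$.

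The sign obstruction is present already in pure Einstein gravity. For $\theta\neq0$, the $r$-matrix $r_6$ with $\Theta=\theta(P_0+P_1)\wedge P_2$ is FR-compatible with $\kappa_1=0$, but it can be deformed only towards $\varrho\Lambda<0$.

\subsection{Drinfeld double $r$-matrices}

A Drinfeld double structure (Manin triple) on $\g_\lambda$ is a splitting into two subalgebras that are Lagrangian for a form $(\kappa^{-1}X,Y)$. They are the $\pm1$ eigenspaces of $R\kappa^{-1}$, where $r$ is the antisymmetrized canonical $r$-matrix, suitably normalized. Thus such structures are the pairs $(r,\kappa)$ with
\begin{align}\label{DD}
\zeta=\kappa^2\,,\qquad R\kappa^{-1}R=\kappa\,.
\end{align}

We first find them for $\lambda=0$. By (\ref{QT}), types $\mathsf T$ and $\mathsf Q$ with $t\neq0$ satisfy (\ref{DD}) with $\kappa=\pm t$. For $c=0$, the second condition in (\ref{DD}) becomes
\begin{align}\label{DD0}
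B^2=\kappa_0^2\,,\qquad \hat aB-B^T\hat a+\frac{\kappa_1}{\kappa_0}\big(B^TB-\kappa_0^2\big)=0\,.
\end{align}
Type $\mathsf K$ is excluded, because either $B=0$ or $B^2=\Delta\,u\otimes u-\alpha^2\ip uu$ is not a scalar. For $\mathsf N_1$ we have $B^2=\alpha^2$ and
\begin{align*}
y\times a=2\alpha a_1e+a_3(2\alpha m-\gamma n)\,,\qquad
B^TB-\alpha^2=-2\alpha^2(m\otimes n+n\otimes m)+2\alpha\gamma\,n\otimes n\,.
\end{align*}
By (\ref{R2}) and (\ref{kap}), the second equation in (\ref{DD0}) reduces to $2\alpha a_1(e\otimes n+n\otimes e)=0$, that is, $a_1=0$.

Boosts along $e$, dilations $P\mapsto kP$ and an overall rescaling normalize the remaining parameters. We are left with $\mathsf T$, $\mathsf Q$ and six cases of $\mathsf N_1$, according to whether $\alpha\gamma$ is positive, zero or negative and whether $a_3$ vanishes. This reproduces the eight Poincar\'e Drinfeld doubles of \cite{BGH}.

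Each of them can be lifted within the class (\ref{DD}). For $\mathsf T$ and $\mathsf Q$ this is (\ref{QT}). For $\mathsf N_1$ with $a_3=0$, the constant lift has $R^2=\alpha^2=\kappa^2$.

For $a_3\neq0$ we use (\ref{G}) with $\kappa=\alpha+a_3\vartheta$. Put $\kappa_\pm=\alpha\pm sa_3$. In (\ref{Fch}) we now have $\ip{u_\pm}{u_\pm}=-1$. The off-diagonal chiral blocks of $R\kappa^{-1}R$ vanish, since $M\hat p=\hat qM=0$, and the diagonal blocks are
\begin{align}
\kappa_\pm+\big(\kappa_\pm-\sigma^2/\kappa_\mp\big)\,u_\pm\otimes u_\pm\,.
\end{align}
So (\ref{DD}) holds when $\sigma^2=\kappa_+\kappa_-$, and we set
\begin{align}
\sigma=\alpha\big(1-\lambda a_3^2/\alpha^2\big)^{1/2}\,,\qquad k=\big(-\gamma/\alpha\lambda\big)^{1/2}\,.
\end{align}
For $\gamma=0$ this means $k=0$ and works for both signs. For $\gamma\neq0$ it works when $\lambda\alpha\gamma<0$. In either case $(\alpha-\sigma)k\to0$, so (\ref{G}) converges to the required $r$-matrix. When $\gamma a_3\neq0$, the other sign is excluded by Theorem~1. We have proved:

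\medskip\noindent\textbf{Theorem 2.} \emph{Let $r\in Y_0$ be FR-compatible with $\kappa$. For every sign allowed by Theorem~1, it has a lift that is FR-compatible with the same $\kappa$. If $(r,\kappa)$ is a Drinfeld double structure, the lift can be chosen to consist of Drinfeld double structures. Of the eight Poincar\'e Drinfeld doubles, six are limits of both de Sitter and anti-de Sitter doubles. The one with $a_3\neq0$, $\alpha\gamma>0$ arises only from de Sitter, and the one with $a_3\neq0$, $\alpha\gamma<0$ only from anti-de Sitter.}

\subsection{Hopf algebras}

The Etingof-Kazhdan theorem \cite{EK} quantizes any Lie bialgebra $(\g,\delta)$ in characteristic zero to a Hopf algebra on $S(\g)[[\hbar]]$. At each order in $\hbar$, its structure maps are given by universal expressions in the bracket and cobracket. Their matrix coefficients are therefore polynomials in the structure constants.

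We apply this to the lifts above. The resulting quantum rotation algebras converge, coefficient by coefficient, to the quantization of $(\g_0,r)$. Conversely, suppose that quantizations of Lie bialgebra structures on $\g_\lambda$ converge in this sense. Then their cobrackets converge, since the cobracket is the antisymmetrized term of order $\hbar$ in the coproduct. So the signs in Table~\ref{tab:1} are also exactly those for which $(\g_0,r)$ has a quantization that is a contraction limit of Hopf algebras.

\section{Inhomogeneous contractions in $D\geq4$}\label{sec:7}

Now let $\g_\lambda$ have the generators $M_{ij}$, $P_i$, $i,j=1,\dots,D$, in an orthonormal basis of any signature, with $[P_i,P_j]=\lambda M_{ij}$. The sets $Y_\lambda$ and contraction limits are defined as before. Lifts of particular deformations, and of deformations obeying additional physical constraints, have been studied in $D=4$, e.g.\ in \cite{MS,BGH2}. Here we ask whether lifts always exist.

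Let $\mathfrak t$ be spanned by the commuting generators $H_j=M_{2j-1,2j}$, $1\leq j\leq\lfloor D/2\rfloor$. Its action on $\g$ is semisimple and does not depend on $\lambda$. Choose a real $c\in\mathfrak t\wedge\mathfrak t$ such that $\iota_\omega c\neq0$ for every non-zero weight $\omega$ of $\mathfrak t$ in the complexified exterior algebra of $\g$. Since $\dim\mathfrak t\geq2$, this excludes only finitely many proper subspaces. For $D=4,5$ we may take $c=H_1\wedge H_2$. Let
\begin{align}\label{r0}
r_0=c+b+\theta_1P_1\wedge P_2+\theta_2P_3\wedge P_4\,,\qquad 0<|\theta_1|<|\theta_2|\,,
\end{align}
where $b=0$ for even $D$, and $b=(H_1+H_2)\wedge P_D$ for odd $D$. In $\g_0$, the elements $H_j$, and $P_D$ for odd $D$, commute with each other and annihilate the last two terms. Hence $[[r_0,r_0]]=0$. In the $D=4$ Poincar\'e case, (\ref{r0}) belongs to Zakrzewski's list \cite{Zakrzewski}.

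Suppose that $r_k\in Y_{\lambda_k}$ converge to $r_0$, where $0\neq\lambda_k\to0$. A dilation of $P_i$ maps such sequences to such sequences and preserves $\theta_1/\theta_2$. So we may assume that $r_0$ is as close to $c$ as we wish, with $b$ replaced by a non-zero multiple. We reach a contradiction in two steps.

\emph{Step 1: the $r_k$ can be taken $\mathfrak t$-invariant.} This is a slice argument of the kind used in deformation theory \cite{NR}. Write $\bigwedge^j\g=E^j_0\oplus E^j_*$, the sum of the weight-zero part and the part of non-zero weights. On the space of weight $\omega$, the differential $\partial=[[c,\cdot]]$ is, up to a constant, exterior multiplication by $\iota_\omega c\in\mathfrak t_{\mathbb C}$. This vector has weight zero, and it is non-zero for $\omega\neq0$. Hence
\begin{align*}
0\to E^1_*\xrightarrow{\ \partial\ }E^2_*\xrightarrow{\ \partial\ }E^3_*
\end{align*}
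is exact. Choose a complement $W$ of $\partial E^1_*$ in $E^2_*$. Then $\partial$ is injective on $W$.

The derivative of $\xi\mapsto\exp(\ad\xi)c$ at $\xi=0$ maps $E^1_*$ isomorphically onto $\partial E^1_*$. By the implicit function theorem, for $(\lambda,r)$ near $(0,c)$ there is a unique small $\xi(\lambda,r)\in E^1_*$ such that $\exp(\ad\xi)r\in E^2_0\oplus W$, with $\ad$ taken in $\g_\lambda$. This $\xi$ is continuous and vanishes for $\mathfrak t$-invariant $r$, in particular for $r_0$. We may therefore assume that $r_k=r^0_k+w_k$ with $r^0_k\in E^2_0$ and $w_k\in W$, and still $r_k\to r_0$.

The invariant $[[r_k,r_k]]$ has weight zero. The vanishing of its remaining part reads
\begin{align}
2\,\partial w_k=-2[[r^0_k-c,w_k]]-[[w_k,w_k]]_*\,.
\end{align}
Thus $\|w_k\|\leq C\big(\|r^0_k-c\|+\|w_k\|\big)\|w_k\|$, with $C$ uniform for small $\lambda$. If $r_0$ is close enough to $c$, it follows that $w_k=0$ for large $k$.

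\emph{Step 2: invariant solutions.} Fix a large $k$. The complexification of $\g_{\lambda_k}$ is the simple algebra $\oo(D+1;\mathbb C)$. Let $N_{AB}$, $A<B$, be its standard basis, orthonormal for an invariant form $(\cdot,\cdot)$. Up to factors of modulus one, $M_{ij}=N_{ij}$ and $P_i=|\lambda_k|^{1/2}N_{i,D+1}$. All invariant three-forms are multiples of the Cartan form, so the skew operator $R$ of $r_k$ satisfies
\begin{align}\label{TD}
([RX,RY],Z)+([RY,RZ],X)+([RZ,RX],Y)=-\mu\,([X,Y],Z)
\end{align}
for some number $\mu$.

By Step~1, $R$ preserves the weight spaces of $\mathfrak t$. The weight-zero space is $\mathfrak t_{\mathbb C}$ for even $D$. For odd $D$ it also contains $Z_0=N_{D,D+1}$. For $j=1,2$, the vectors
\begin{align*}
f_{jA}=N_{2j-1,A}+iN_{2j,A}\,,\qquad 2\lfloor D/2\rfloor<A\leq D+1\,,
\end{align*}
span a weight space, of dimension one for even $D$ and two for odd $D$. Its weight $\varepsilon_j$ satisfies $\varepsilon_j(H_i)\neq0$ exactly when $i=j$. Let $X_j$ be the restriction of $R$ to this space. In (\ref{TD}), take $X$ of weight $\varepsilon_j$, $Y$ of weight $-\varepsilon_j$ and $Z=H\in\mathfrak t$. This gives
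\begin{align}\label{Xj}
\varepsilon_j(H)\,\big(X_j^2-\mu\big)=[\ad(RH),X_j]\,.
\end{align}

The diagonal entry $x_j$ of $X_j$ at $f_{j,D+1}$ equals $i(RN_{2j,D+1},N_{2j-1,D+1})$. Hence
\begin{align}\label{xj}
|x_j|=|\lambda_k|\,|\theta_{j,k}|\,,
\end{align}
where $\theta_{j,k}\to\theta_j$ is the coefficient of $P_{2j-1}\wedge P_{2j}$ in $r_k$. In particular $x_j\neq0$.

For even $D$, $X_j=x_j$ is a scalar, and (\ref{Xj}) gives $x_j^2=\mu$.

For odd $D$, the term $b$ ensures that both $RH_1$ and $RH_2$ have a non-zero component along $Z_0$. Taking $H=H_{3-j}$ in (\ref{Xj}) shows that $X_j$ commutes with $\ad Z_0$. In the basis $f_{jD},f_{j,D+1}$ the latter operator is off-diagonal and squares to $-1$, so $X_j=x_j+y_j\ad Z_0$. Taking $H=H_j$ then gives $X_j^2=\mu$, that is, $x_jy_j=0$ and $x_j^2-y_j^2=\mu$. Since $x_j\neq0$, we again have $x_j^2=\mu$.

In both cases $|x_1|=|x_2|$. By (\ref{xj}), $|\theta_{1,k}|=|\theta_{2,k}|$ for all large $k$, which contradicts (\ref{r0}). We have proved:

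\medskip\noindent\textbf{Theorem 3.} \emph{For every $D=p+q\geq4$, the triangular $r$-matrix (\ref{r0}) of the inhomogeneous algebra $\mathfrak{io}(p,q)$ is not a limit of classical $r$-matrices of $\g_\lambda$ as $\lambda\to0$, for either sign of $\lambda$. Hence $D=3$ is the only dimension $D\geq3$ in which every Poincar\'e $r$-matrix, or every inhomogeneous Euclidean one, is a contraction limit.}

\section{Conclusions and outlook}\label{sec:8}

The gaps left by earlier contractions in $D=3$ disappear once the $r$-matrix is allowed to depend freely on the cosmological constant. The actual restrictions are of two kinds. The identity (\ref{key}) makes certain flat deformations compatible with only one sign of $\Lambda$. At the boundary between the two regimes, where $y$ is null, both signs are possible, but the approach to the flat limit can be no faster than $|\Lambda|^{1/3}$ unless $\ip ay=0$. Both phenomena occur among the $r$-matrices that are compatible with 3D gravity.

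The following problems remain open here.
\begin{itemize}
\item Theorem~3 gives an obstruction in $D\geq4$ but does not describe all contraction limits. An analogue of Table~\ref{tab:1} for the $D=4$ Poincar\'e algebra would show which flat quantum spacetimes admit a cosmological constant.
\item The Hopf algebras of Sec.~\ref{sec:6} are obtained from a universal construction. Closed formulae for the lifts of the type $\mathsf N$ would be useful in applications.
\item Terms are also missing from the Carrollian contractions computed in \cite{Trz}, and the completeness of the Galilean ones is only conjectured there. It is natural to ask whether these contractions have obstructions similar to (\ref{key}).
\end{itemize}

\end{document}
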